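\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\title[Varieties with Many Holomorphic Forms]{On Canonical Stability Indices for Varieties with Many Holomorphic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

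\begin{document}

\begin{abstract}
We answer a question of M.~Chen and Z.~Jiang. If an $n$-fold of general type has sufficiently many holomorphic $k$-forms, then its canonical stability index is at most the largest index of an $(n-1)$-fold of general type with a nonzero $(k-1)$-form. This bound is optimal for all $n$ and $k$. We also prove the non-vanishing analogue of their conjecture on varieties with many $2$-forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\bC$, and an \emph{$n$-fold} is a smooth projective variety of dimension $n$.

Let $X$ be an $n$-fold of general type, with plurigenera $P_m(X)$ and pluricanonical maps $\varphi_{m,X}$. Its \emph{canonical stability index} $r_s(X)$ is the least positive integer $r$ such that $\varphi_{m,X}$ is birational for every $m\geq r$. By \cite{HM06,Tak06,Tsu06}, these indices have a finite maximum $r_n$ in each dimension. We have $r_1=3$, $r_2=5$ by \cite{Bom73}, and $r_3\geq27$ by \cite{IF00}.

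When an invariant of $X$ is large, one expects $r_s(X)$ to be governed by varieties of smaller dimension. Chen and Liu \cite{CL24} proved that $r_s(X)\leq r_{n-1}$ if $\vol(X)$ is large, and hence also if some Hodge number $h^{k,0}(X)=h^0(X,\Omega_X^k)$ is large. This bound does not depend on $k$ and is not optimal in general. For example, a $4$-fold with many $2$-forms has $r_s(X)\leq5$ by \cite[Theorem 1.6]{CJ22}. Chen and Jiang proposed a sharper bound in terms of the following numbers.

\begin{defi}
For $0\leq j\leq d$, set
$$r_d^j:=\max\{r_s(W)\mid W\text{ is a $d$-fold of general type with }h^{j,0}(W)>0\}.$$
Thus $r_d^0=r_d$. We regard a point as a variety of general type whose volume, plurigenera and index all equal $1$.
\end{defi}

\begin{ques}[{\cite[Question 7.4]{CJ22}}]\label{question}
Given $n\geq4$, is there a constant $M(n)$ such that every $n$-fold $X$ of general type with $h^{k,0}(X)\geq M(n)$ satisfies
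$$r_s(X)\leq\max\{r_{n-k},\,r_{n-k+1}^1,\,\dots,\,r_{n-1}^{k-1}\}\,?$$
\end{ques}

The answer was known to be positive for $k=n$ by \cite[Theorem 1.1]{CL24}, and for $k=1$ and $(n,k)=(4,2)$ by \cite[Theorems 1.10 and 1.6]{CJ22}. The case $(n,k)=(3,2)$ is \cite[Theorem 1.3]{CJ22}. Our main result settles all cases.

\begin{thm}\label{main}
For every integer $n\geq2$ there is an integer $M(n)$ with the following property. If $1\leq k\leq n$ and $X$ is an $n$-fold of general type with $h^{k,0}(X)\geq M(n)$, then
$$r_s(X)\leq r_{n-1}^{k-1}=\max\{r_{n-k},\,r_{n-k+1}^1,\,\dots,\,r_{n-1}^{k-1}\}.$$
For each $k$, the bound is attained by $n$-folds with arbitrarily large $h^{k,0}$.
\end{thm}

We deduce it from a statement that treats each $m$ separately.

\begin{thm}\label{main-each-m}
For every integer $n\geq2$ there are numbers $M(n)$ and $N(n)$ with the following property. Let $1\leq k\leq n$, and let $X$ be an $n$-fold of general type with $h^{k,0}(X)\geq M(n)$. Then there is an $(n-1)$-fold $W$ of general type such that
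\begin{itemize}
\item[(1)] $h^{k-1,0}(W)>0$ and $\vol(W)\leq N(n)$;
\item[(2)] for every $m\geq2$, $P_m(X)>0$ if and only if $P_m(W)>0$;
\item[(3)] for every $m\geq2$, $\varphi_{m,X}$ is birational if and only if $\varphi_{m,W}$ is.
\end{itemize}
\end{thm}

The variety $W$ is built from the general fiber of the following fibration.

\begin{thm}\label{main-fibration}
For every integer $n\geq2$ there are numbers $M(n)$ and $v(n)$ with the following property. Let $1\leq k\leq n$, and let $X$ be an $n$-fold of general type with $h^{k,0}(X)\geq M(n)$. Then there are an $n$-fold $V$ birational to $X$ and a contraction $f:V\to T$, with $t:=\dim T\geq1$ and general fiber $F$, such that
\begin{itemize}
\item[(1)] $\vol(F)\leq v(n)$;
\item[(2)] for every $m\geq2$ and two distinct general fibers $F_1,F_2$, the map
$$H^0(V,mK_V)\to H^0(F_1,mK_{F_1})\oplus H^0(F_2,mK_{F_2})$$
is surjective;
\item[(3)] $h^{k,0}(F)<M(n)$, and $h^{k-i,0}(F)>0$ for some $1\leq i\leq\min\{k,t\}$.
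\end{itemize}
\end{thm}

The same constant $M(n)$ works in all our statements.

For $k=2$ and $n\geq5$, Chen and Jiang also conjectured that $r_s(X)\leq r_{n-2}$ whenever $h^{2,0}(X)$ is large \cite[Conjecture 7.3]{CJ22}. We prove the corresponding statement for the non-vanishing of plurigenera, and we describe the varieties on which the conjecture could fail. Let $u_d$ be the least integer $u\geq2$ such that every $d$-fold of general type has $P_m>0$ for all $m\geq u$. Clearly $u_d\leq r_d$ for $d\geq1$.

\begin{thm}\label{main-two-forms}
Let $n\geq3$, and let $X$ be an $n$-fold of general type with $h^{2,0}(X)\geq M(n)$.
\begin{itemize}
\item[(1)] If $m\geq2$ and every $(n-2)$-fold of general type has $P_m>0$, then $P_m(X)\geq2$.
\item[(2)] We have $r_s(X)\leq\max\{r_{n-2},2u_{n-2}\}+u_{n-2}\leq3r_{n-2}$.
\item[(3)] Suppose that $r_s(X)>r_{n-2}$. Then $X$ is birationally fibered over a curve, with irregular general fiber $F$ of volume at most $v(n)$. The $2$-forms that restrict to zero on $F$ form a subspace of codimension less than $M(n)$. If $n=5$, then $q(F)=1$.
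\end{itemize}
\end{thm}

\begin{cor}\label{main-equivalence}
\cite[Conjecture 7.3]{CJ22} holds in dimension $n$ if and only if every irregular $(n-1)$-fold of general type has index at most $r_{n-2}$.
\end{cor}

{\bf Remarks.} Question \ref{question} is answered completely. The stronger \cite[Conjecture 7.3]{CJ22} is not proved here, since we do not know whether the condition in Corollary \ref{main-equivalence} holds. The constant $M(n)$ is not made explicit.

The main input is that a variety of large volume has a fibration with bounded fibers from which pluricanonical sections extend. The fibration goes back to McKernan \cite{McK02} and Chen--Jiang \cite{CJ17}, and was refined by Lacini and P.~Wang (see \cite[Section 3]{Liu26} and the references there). The extension theorem is due to Chen and Liu \cite{CL24}. We quote both in the form given in \cite{Liu26}.

With these results the proof is short. The base of the fibration may have dimension less than $k$, so the dimension of the fiber alone does not give the required bound. However, the fiber has bounded Hodge numbers, so some nonzero $k$-form restricts to zero on it. The leading term of this form is a nonzero form of smaller degree on the fiber, which is what the bound requires.

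\bigskip

{\bf Organization of the paper.} Section \ref{prelim} states the results that we quote. Section \ref{fibrations} constructs the fibration, and Section \ref{forms} studies the forms on its fibers and proves Theorem \ref{main-fibration}. Section \ref{irregular} treats irregular varieties. The remaining results are proved in Section \ref{proofs}, and Section \ref{examples} contains examples.

\section{Preliminaries}\label{prelim}

\subsection{Conventions.}
A \emph{contraction} is a surjective morphism with connected fibers between normal projective varieties. \emph{Two distinct general fibers} are any two distinct fibers over a suitable dense open subset of the base. A general fiber of a contraction from an $n$-fold of general type is again of general type. We write $a(E,V,\Delta)$ for the log discrepancy of a divisor $E$ with respect to a pair $(V,\Delta)$. The numbers $P_m$, $h^{k,0}$, $\vol$ and $r_s$ are birational invariants of smooth projective varieties.

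\subsection{Bounded Hodge numbers.}

\begin{thm}\label{bounded-hodge}
For every $n\geq1$ and $v>0$ there is an integer $b(n,v)$ such that $h^{j,0}(W)\leq b(n,v)$ for all $j$ and all smooth projective $W$ of general type with $\dim W\leq n$ and $\vol(W)\leq v$.
\end{thm}

This follows from the birational boundedness of these varieties \cite{HM06,Tak06,Tsu06}. It is also immediate from the inequality $\vol(W)\geq a_{d,j}h^{j,0}(W)-b_{d,j}$ of \cite[Theorem 1.1]{CJ22}, where $a_{d,j},b_{d,j}>0$ depend only on $d=\dim W$ and $j\geq1$.

\subsection{Products with curves.}

\begin{lemma}\label{product}
Let $W$ be a $d$-fold of general type, let $B$ be a non-hyperelliptic curve of genus $g\geq3$, and let $m\geq1$. Then
\begin{itemize}
\item[(1)] $P_m(W\times B)>0$ if and only if $P_m(W)>0$;
\item[(2)] $\varphi_{m,W\times B}$ is birational if and only if $\varphi_{m,W}$ is;
\item[(3)] $h^{j,0}(W\times B)=h^{j,0}(W)+g\,h^{j-1,0}(W)$;
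\item[(4)] $\vol(W\times B)=(d+1)(2g-2)\vol(W)$.
\end{itemize}
In particular, $r_d\leq r_{d+1}$, $u_d\leq u_{d+1}$ and $r_d^j\leq r_{d+1}^{j+1}$.
\end{lemma}

\begin{proof}
These follow from the K\"unneth formula, because $mK_B$ is very ample for all $m\geq1$.
\end{proof}

\subsection{Fibrations by lc centers and extension of sections.}

\begin{defi}[{\cite[Definition 3.4]{Liu26}}]\label{M2}
Let $(V,C)$ be a projective klt $\bQ$-pair and let $\tau>0$. A contraction $f:(V,C)\to T$ satisfies $\mathcal M_2(\tau)$ if any two distinct general fibers can be labeled $F_1,F_2$ so that the following holds. For $i=1,2$ there is an effective $\bQ$-divisor $\Delta_i\sim_{\bQ}\delta_i(K_V+C)$, with $\delta_i\in(0,\tau)\cap\bQ$, such that
\begin{itemize}
\item[(1)] $(V,C+\Delta_i)$ is lc at the generic point of $F_i$ and has exactly one lc place $E_i$ with center $F_i$;
\item[(2)] $a(E_1,V,C+\Delta_2)\leq0$.
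\end{itemize}
\end{defi}

The next statement is the log general type case of \cite[Theorem 1.6]{Liu26}. The good minimal model required there exists by \cite{BCHM10}.

\begin{thm}\label{quoted-fibration}
Fix $n\geq2$ and a function $\lambda:\bZ_{>0}\times\bR_{>0}\to\bR_{>0}$. There are positive numbers $w,w_1,\dots,w_{n-1}$ with the following property. Let $(Y,C)$ be a projective klt $\bQ$-pair of dimension $n$ with $\vol(K_Y+C)>w$. Let $m_0$ be the least positive integer such that $m_0C$ is integral, and put $m'=\max\{m_0,2\}$. Then at least one of the following holds.
\begin{itemize}
\item[(1)] The system $|m'(K_Y+C)|$ defines a birational map.
\item[(2)] There are a log resolution $\nu:V\to Y$ and a contraction $f:V\to T$, with general fiber $F$ of dimension $0<d<n$, such that $f:(V,C')\to T$ satisfies $\mathcal M_2(\lambda(d,w_d))$ and $\vol(K_F+C'|_F)\leq w_d$. Here $C'$ is the smallest effective divisor with $K_V+C'\geq\nu^*(K_Y+C)$.
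\end{itemize}
\end{thm}

We need the extension theorem only for smooth varieties without boundary.

\begin{thm}[{\cite[Corollary 5.3]{Liu26}; see also \cite[Theorem 1.5]{CL24}}]\label{quoted-extension}
For every integer $d>0$ and every $w>0$ there is a number $\tau(d,w)>0$ with the following property. Let $V$ be a smooth projective variety of general type, and let $f:(V,0)\to T$ be a contraction satisfying $\mathcal M_2(\tau(d,w))$. Assume that its general fiber has dimension $d$ and volume at most $w$. Then
$$H^0(V,mK_V)\to H^0(F_1,mK_{F_1})\oplus H^0(F_2,mK_{F_2})$$
is surjective for every $m\geq2$ and two distinct general fibers $F_1,F_2$.
\end{thm}

\subsection{Sheaves on abelian varieties.}

A coherent sheaf $\cG$ on an abelian variety $A$ is called $IT_0$ if $H^i(A,\cG\otimes P)=0$ for all $i>0$ and all $P\in\Pic^0(A)$. By \cite[Proposition 2.13]{PP03}, for such a sheaf the evaluation map
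\begin{equation}\label{cgg}
\bigoplus_{P\in\Pic^0(A)}H^0(A,\cG\otimes P)\otimes P^{-1}\to\cG
\end{equation}
is surjective.

\begin{lemma}\label{IT0}
Let $\cG$ be an $IT_0$ sheaf on $A$.
\begin{itemize}
\item[(1)] If $\cG\neq0$, then $H^0(A,\cG)\neq0$.
\item[(2)] If $\cG\to\bC_z$ is a surjection onto the skyscraper sheaf at a point $z$, then $H^0(A,\cG\otimes P)\to\bC_z\otimes P$ is nonzero for all $P$ in a dense open subset of $\Pic^0(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
By cohomology and base change, the spaces $H^0(A,\cG\otimes P)$ are the fibers of a vector bundle on $\Pic^0(A)$. If $\cG\neq0$, this bundle is nonzero by \eqref{cgg}, which gives (1). The maps in (2) form a morphism from this bundle to a line bundle. That morphism is nonzero, again by \eqref{cgg}.
\end{proof}

\section{Fibrations with bounded fibers}\label{fibrations}

Applied with $C=0$, the first alternative of Theorem \ref{quoted-fibration} concerns only the bicanonical map. We control all $m\geq2$ by adding an exceptional boundary.

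\begin{prop}\label{fibration}
For every $n\geq2$ there is a number $v(n)\geq1$ with the following property. If $X$ is an $n$-fold with $\vol(X)>v(n)$, then there are an $n$-fold $V$ birational to $X$ and a contraction $f:V\to T$ with $\dim T\geq1$ that satisfy conditions {\rm(1)} and {\rm(2)} of Theorem \ref{main-fibration}.
\end{prop}

\begin{proof}
Let $w,w_1,\dots,w_{n-1}$ be given by Theorem \ref{quoted-fibration}, where $\lambda$ is the function $\tau$ of Theorem \ref{quoted-extension}. Set
$$v(n):=\max\{1,w,w_1,\dots,w_{n-1}\}.$$
If $\varphi_{m,X}$ is birational for every $m\geq2$, take $f$ to be the identity of $X$. Otherwise, fix $m_0\geq2$ such that $\varphi_{m_0,X}$ is not birational.

\medskip
{\em Step 1.} We construct $f$.

Let $\pi:Y\to X$ be the blow-up of a point, with exceptional divisor $E$, and put $C=\frac1{m_0}E$. The pair $(Y,C)$ is klt, and $K_Y+C-\pi^*K_X$ is effective and $\pi$-exceptional. Hence $\vol(K_Y+C)=\vol(X)>w$, and $|m_0(K_Y+C)|$ does not define a birational map.

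So the second alternative of Theorem \ref{quoted-fibration} holds. Let $\nu:V\to Y$, $C'$, $f$, $F$ and $d$ be as given there. Then $\dim T=n-d\geq1$ and
$$\vol(F)\leq\vol(K_F+C'|_F)\leq w_d\leq v(n).$$

\medskip
{\em Step 2.} We remove the boundary.

Put $\mu=\pi\circ\nu$. The divisor $C'$ is the positive part of $\nu^*C-K_{V/Y}$. It is supported on $\nu^{-1}(E)$, so it is $\mu$-exceptional.

Let $\Delta\sim_{\bQ}\delta(K_V+C')$ be effective, with $\delta>0$. The divisor
$$\Delta-\mu^*\mu_*\Delta-\delta(K_{V/X}+C')$$
is $\mu$-exceptional and $\bQ$-linearly trivial, hence zero. It follows that $\Delta-\delta C'$ is effective and $\bQ$-linearly equivalent to $\delta K_V$.

The pairs $(V,C'+\Delta)$ and $(V,\Delta-\delta C')$ coincide outside $\Supp C'$, and $\Supp C'$ contains no general fiber. Conditions (1) and (2) of Definition \ref{M2} depend only on the pairs near the generic points of $F_1$ and $F_2$. Thus, replacing $\Delta_i$ by $\Delta_i-\delta_iC'$, we find that $f:(V,0)\to T$ satisfies $\mathcal M_2(\tau(d,w_d))$. Theorem \ref{quoted-extension} now gives the required surjectivity.
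\end{proof}

\begin{lemma}\label{compare}
Let $V$ be an $n$-fold of general type, and let $f:V\to T$ be a contraction with $\dim T\geq1$ that satisfies condition {\rm(2)} of Theorem \ref{main-fibration}. Then, for a general fiber $F$ and every $m\geq2$,
\begin{itemize}
\item[(1)] $P_m(V)\geq2P_m(F)$, and $P_m(V)>0$ implies $P_m(F)>0$;
\item[(2)] $\varphi_{m,V}$ is birational if and only if $\varphi_{m,F}$ is.
\end{itemize}
\end{lemma}

\begin{proof}
The plurigenera of the smooth fibers are constant. For each $m$, there is a dense open subset of $T$ over which the $m$-canonical maps of the fibers are either all birational or all non-birational. They are all birational when $m\geq r_n$, so one open subset works for every $m$.

The inequality in (1) follows from the surjectivity. A nonzero section of $mK_V$ restricts to a nonzero section of $mK_F$ on a general fiber, which gives the rest of (1).

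If $\varphi_{m,V}$ is birational, so is its restriction to a general fiber. That restriction is defined by a subsystem of $|mK_F|$, so $\varphi_{m,F}$ is birational.

Conversely, suppose that $\varphi_{m,F}$ is birational. Since restriction to one general fiber is surjective, $|mK_V|$ separates general points of the same fiber. Now let $x_1\in F_1$ and $x_2\in F_2$ be general points of distinct fibers. Choose $s\in H^0(F_1,mK_{F_1})$ with $s(x_1)\neq0$. A lift of $(s,0)$ separates $x_1$ and $x_2$. Hence $\varphi_{m,V}$ is birational.
\end{proof}

\section{Holomorphic forms on the fibers}\label{forms}

\begin{lemma}\label{leading}
Let $f:V\to T$ be a contraction from a smooth projective variety, with general fiber $F$ and $t=\dim T$. If $h^{k,0}(V)>h^{k,0}(F)$, then $h^{k-i,0}(F)>0$ for some $1\leq i\leq\min\{k,t\}$.
\end{lemma}

\begin{proof}
Let $U\subseteq T$ be a smooth dense open subset over which $f$ is smooth, and put $V_U=f^{-1}(U)$. The Hodge numbers of the fibers $F_z$ are independent of $z\in U$. Fix $z_0\in U$. By hypothesis, there is a nonzero $\omega\in H^0(V,\Omega_V^k)$ whose pull-back to $F_{z_0}$ is zero.

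\medskip
{\em Step 1.} We show that $\omega$ pulls back to zero on $F_z$ for every $z\in U$.

The form $\omega$ is closed, and $V_U\to U$ is a differentiable fiber bundle. So the classes $[\omega|_{F_z}]\in H^k(F_z,\bC)$ form a locally constant section of $R^kf_*\bC$ over $U$. This section vanishes at $z_0$, and hence everywhere, because $U$ is connected. On a smooth projective variety, a holomorphic form with trivial cohomology class is zero. This proves the claim.

\medskip
{\em Step 2.} We take the leading term of $\omega$.

Consider the filtration of $\Omega^k_{V_U}$ by the subbundles
$$L^i:=\operatorname{Im}\bigl(f^*\Omega_U^i\otimes\Omega_{V_U}^{k-i}\to\Omega_{V_U}^k\bigr).$$
We have $L^i=0$ for $i>\min\{k,t\}$, and
$$L^i/L^{i+1}\cong f^*\Omega_U^i\otimes\Omega_{V_U/U}^{k-i}.$$
By Step 1, the image of $\omega$ in $L^0/L^1$ is zero. Let $i$ be the largest integer such that $\omega|_{V_U}$ is a section of $L^i$. Then $1\leq i\leq\min\{k,t\}$, and $\omega$ defines a nonzero section of $L^i/L^{i+1}$.

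This section is nonzero on some fiber $F_z$. The restriction of $L^i/L^{i+1}$ to $F_z$ is a direct sum of copies of $\Omega_{F_z}^{k-i}$. Therefore $h^{k-i,0}(F)=h^{k-i,0}(F_z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-fibration}]
Take $v(n)$ from Proposition \ref{fibration}, and set
$$M(n):=b(n,v(n))+1,$$
with $b$ as in Theorem \ref{bounded-hodge}. If $h^{k,0}(X)\geq M(n)$, then $\vol(X)>v(n)$. So Proposition \ref{fibration} gives a contraction $f:V\to T$ satisfying (1) and (2). Since $\vol(F)\leq v(n)$, we have
$$h^{k,0}(F)<M(n)\leq h^{k,0}(V).$$
Now (3) follows from Lemma \ref{leading}.
\end{proof}

\section{Irregular varieties}\label{irregular}

When $k=2$ and $t=1$, the fiber in Theorem \ref{main-fibration} is irregular. This section provides the two estimates needed in that case. The argument for the first is that of Chen and Hacon \cite{CH07}, and the second is a standard use of semipositivity. We include the proofs to obtain the precise bounds that we use.

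\begin{lemma}\label{albanese}
Let $W$ be a smooth projective variety of general type, and let $e$ be the dimension of a general fiber of its Albanese map over the image.
\begin{itemize}
\item[(1)] If $m\geq2$ and every $e$-fold of general type has $P_m>0$, then $P_m(W)>0$.
\item[(2)] We have $r_s(W)\leq\max\{r_e,2u_e\}+u_e$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be the canonical model of $W$, which exists by \cite{BCHM10}. It has rational singularities, so the Albanese map descends to a morphism $\alpha:Y\to A$. For $l\geq2$, put $\cF_l=\alpha_*\OO_Y(lK_Y)$.

Since $(l-1)K_Y$ is ample, Kawamata--Viehweg vanishing gives
$$R^i\alpha_*\OO_Y(lK_Y)=0,\qquad H^i(Y,\OO_Y(lK_Y)\otimes\alpha^*P)=0$$
for $i>0$ and $P\in\Pic^0(A)$. Thus $\cF_l$ is $IT_0$.

For general $z\in\alpha(Y)$, the fiber $G=\alpha^{-1}(z)$ is a disjoint union of $e$-dimensional varieties with canonical singularities and ample canonical divisor. Moreover, $\cF_l\otimes\bC_z\cong H^0(G,lK_G)$. Under the hypothesis of (1), we get $\cF_m\neq0$, so $P_m(W)>0$ by Lemma \ref{IT0}(1).

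For (2), put $u=u_e$, fix $m\geq\max\{r_e,2u\}+u$, and put $l=m-u$. Then $l\geq r_e$ and $l-u\geq u$. So there is a dense open subset $Y^\circ$ of the smooth locus of $Y$ such that
\begin{itemize}
\item[(a)] for $x\in Y^\circ$ and $j\in\{u,l-u,l\}$, evaluation at $x$ gives a surjection $\cF_j\to\bC_{\alpha(x)}$;
\item[(b)] local sections of $\cF_l$ separate any two distinct points of $Y^\circ$ in the same fiber of $\alpha$.
\end{itemize}
Fix distinct points $x,y\in Y^\circ$, and let $P\in\Pic^0(A)$ be arbitrary. By (a) and Lemma \ref{IT0}(2), for general $Q\in\Pic^0(A)$ both
$$\OO_Y(uK_Y)\otimes\alpha^*Q\quad\text{and}\quad\OO_Y((l-u)K_Y)\otimes\alpha^*(P\otimes Q^{-1})$$
have a section that is nonzero at $x$. Their product is a section of $\OO_Y(lK_Y)\otimes\alpha^*P$ that is nonzero at $x$.

Since this holds for every $P$, the long exact cohomology sequence shows that the kernel $\cG$ of evaluation at $x$ on $\cF_l$ is $IT_0$. By (a) and (b), evaluation at $y$ gives a surjection $\cG\to\bC_{\alpha(y)}$.

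Apply Lemma \ref{IT0}(2) to $\cG$ and to $\cF_u$. For general $P$, we obtain a section of $\OO_Y(lK_Y)\otimes\alpha^*P$ that vanishes at $x$ but not at $y$, and a section of $\OO_Y(uK_Y)\otimes\alpha^*P^{-1}$ that is nonzero at $y$. Their product lies in $H^0(Y,mK_Y)$ and separates $x$ from $y$. Hence $\varphi_{m,W}$ is birational.
\end{proof}

\begin{lemma}\label{curve}
Let $W$ be a $d$-fold of general type, with $d\geq2$. If there is a contraction $g:W\to B$ onto a curve of genus at least $2$, then $r_s(W)\leq r_{d-1}$.
\end{lemma}

\begin{proof}
Let $m\geq r_{d-1}\geq3$, and let $b_1,b_2\in B$ be distinct general points. The vector bundle $g_*\omega_{W/B}^{\otimes m}$ is nef by \cite{Kaw82}. It therefore has no nonzero map to the line bundle $\omega_B^{\otimes(1-m)}(b_1+b_2)$, whose degree is negative. By Serre duality,
$$H^1\bigl(B,g_*\omega_W^{\otimes m}\otimes\OO_B(-b_1-b_2)\bigr)=0.$$
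So $m$-canonical sections extend simultaneously from the two fibers. The $m$-canonical maps of these fibers are birational, and we conclude as in Lemma \ref{compare}(2).
\end{proof}

\section{Proofs and applications}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main-each-m}]
Take $f:V\to T$, $t$, $F$ and $i$ as in Theorem \ref{main-fibration}. Let $B$ be a smooth plane quartic, and set
$$W:=F\times B^{t-1}.$$
This is an $(n-1)$-fold of general type. By Lemma \ref{product}(4),
$$\vol(W)\leq N(n):=4^{n-1}(n-1)!\,v(n).$$
The fiber $F$ has a nonzero $(k-i)$-form. Since $0\leq i-1\leq t-1$, the variety $B^{t-1}$ has a nonzero $(i-1)$-form. Their exterior product is a nonzero $(k-1)$-form on $W$, which proves (1). Statements (2) and (3) follow from Lemma \ref{compare} and Lemma \ref{product}(1), (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{product},
$$r_{n-k}=r_{n-k}^0\leq r_{n-k+1}^1\leq\dots\leq r_{n-1}^{k-1},$$
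so the maximum equals $r_{n-1}^{k-1}$. A product of $n-1$ curves of genus $2$ shows that this number is at least $3$. With $W$ as in Theorem \ref{main-each-m}, we get
$$r_s(X)\leq\max\{2,r_s(W)\}\leq r_{n-1}^{k-1}.$$
The last assertion is Example \ref{optimal} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-two-forms}]
Take $f:V\to T$, $t$ and $F$ as in Theorem \ref{main-fibration} with $k=2$. By Lemma \ref{compare},
\begin{equation}\label{reduce}
r_s(X)\leq\max\{2,r_s(F)\},\qquad P_m(X)\geq2P_m(F)\quad(m\geq2).
\end{equation}
By Lemma \ref{product}, the hypothesis of (1) implies that $P_m>0$ for all varieties of general type of dimension at most $n-2$.

\medskip
{\bf Case I.} Suppose that $t\geq2$. Then $\dim F\leq n-2$, so \eqref{reduce} gives (1) and $r_s(X)\leq r_{n-2}$. Thus (2) holds, and there is nothing to prove in (3).

\medskip
{\bf Case II.} Suppose that $t=1$. Then $i=1$ in Theorem \ref{main-fibration}(3), so $q(F)>0$. Hence the Albanese fibers of $F$ have dimension $e\leq n-2$. Statements (1) and (2) follow from \eqref{reduce} and Lemma \ref{albanese}. The assertions of (3) on the volume and on $2$-forms follow from Theorem \ref{main-fibration}(1), (3).

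It remains to show that $r_s(F)\leq r_3$ when $n=5$ and $q(F)\geq2$. If $e\leq2$, then Lemma \ref{albanese}(2), with $r_2=5$ and $u_2=2$, gives $r_s(F)\leq7\leq r_3$. If $e=3$, the Albanese image of $F$ is a curve that generates an abelian variety of dimension at least $2$. The Stein factorization then gives a contraction onto a curve of genus at least $2$, and Lemma \ref{curve} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-equivalence}]
By Theorem \ref{main}, the optimal bound for $r_s(X)$ as $h^{2,0}(X)\to\infty$ is $r_{n-1}^1$. So the conjecture is equivalent to $r_{n-1}^1\leq r_{n-2}$.
\end{proof}

Every $3$-fold of general type has $P_{12}>0$ by \cite{CC10}. Theorem \ref{main-two-forms}(1) therefore has the following explicit consequence.

\begin{cor}
A $5$-fold $X$ of general type with $h^{2,0}(X)\geq M(5)$ has $P_{12}(X)\geq2$.
\end{cor}

Chen and Jiang proved that a $3$-fold with large $\chi(\OO_X)$ has index at most $3$. They also constructed $4$-folds with arbitrarily large $\chi(\OO_X)$ and index at least $14$; see \cite[Theorem 1.4 and Example 1.9]{CJ22}. We obtain an upper bound in every dimension.

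\begin{cor}
Let $n\geq2$, and let $X$ be an $n$-fold of general type with $\chi(\OO_X)\geq nM(n)$. Then
$$r_s(X)\leq\max\{r_{n-1}^j\mid 1\leq j\leq n-1,\ j\text{ odd}\}.$$
For $n=4$, the right-hand side equals $r_3^3$, the largest index of a $3$-fold of general type with positive geometric genus.
\end{cor}

\begin{proof}
If $h^{k,0}(X)<M(n)$ for all even $k\geq2$, then
$$\chi(\OO_X)\leq1+\tfrac n2(M(n)-1)<nM(n).$$
So $h^{k,0}(X)\geq M(n)$ for some even $k\geq2$, and Theorem \ref{main} applies.

For $n=4$, the bound is $\max\{r_3^1,r_3^3\}$. It is at least $14$ by \cite[Example 1.9]{CJ22}, while $r_3^1\leq7$ by Lemma \ref{albanese}(2). Hence it equals $r_3^3$.
\end{proof}

\section{Examples}\label{examples}

We first show that Theorems \ref{main} and \ref{main-two-forms}(1) are optimal.

\begin{eg}\label{optimal}
Let $W$ be any $(n-1)$-fold of general type with $h^{k-1,0}(W)>0$, and let $B_g$ be a non-hyperelliptic curve of genus $g\geq3$. By Lemma \ref{product},
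$$h^{k,0}(W\times B_g)\geq g,\qquad r_s(W\times B_g)=r_s(W).$$
Choosing $W$ with $r_s(W)=r_{n-1}^{k-1}$ and letting $g\to\infty$ proves the last assertion of Theorem \ref{main}.

Similarly, let $W'$ be an $(n-2)$-fold of general type with $P_m(W')=0$. Then $W'\times B_g\times B_g$ has $h^{2,0}\geq g^2$ and $P_m=0$. So the hypothesis of Theorem \ref{main-two-forms}(1) is necessary.
\end{eg}

The last example shows that the maximum in Question \ref{question} cannot in general be replaced by its first term $r_{n-k}$.

\begin{eg}
Let $S$ be a general hypersurface of degree $10$ in $\mathbb P(1,1,2,5)$. It is a smooth surface with $K_S=\OO_S(1)$, $p_g(S)=2$ and $r_s(S)=5$. The $4$-fold $X=S\times B_3\times B_g$ has $h^{3,0}(X)=2(g+3)$ and $r_s(X)=5$, whereas $r_{4-3}=3$. For large $g$, Lemma \ref{compare} shows that the fibration of Theorem \ref{main-fibration} must have fibers of dimension at least $2$. Thus the case $t<k$ does occur.
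\end{eg}

\end{document}
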